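\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{Unirationality of Smooth Quartics over Real Closed Fields}
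\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\ge 7$ every smooth quartic hypersurface in $\PP^n$ over a real closed field is unirational as
soon as it has a point. The proof uses osculating conics in place of linear spaces on the quartic. For each
$n\ge 4$ we also give a smooth quartic in $\PP^n$ which is unirational over $\QQ$ and has no real lines.
\end{abstract}
\maketitle

\section{Introduction}

A smooth quadric or cubic of dimension at least two is unirational over its field of definition once it has a
rational point (see \cite{KolCubic}). For quartics much less is known. A general complex quartic in $\PP^n$ is
unirational for $n\ge 6$ by a theorem of U.\,Morin \cite{Morin}, and the cases $n=4,5$ are open (cf. \cite{Mas},
\cite{Mas26}). Over $\RR$ there is a further difficulty. The classical constructions start from linear spaces on the
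quartic or from inflectional tangent lines. A real quartic bounding a convex body contains no real line, and has no
real inflectional tangent at a general point.

Throughout the paper $\kk$ is a field of characteristic zero. Smoothness, irreducibility, singular points and general
points always refer to the algebraic closure $\overline\kk$. We use one letter for a point of a projective space and
for a vector representing it. We also use one letter for a form and its polarization, so that $C(y)=C(y,y,y)$ for a
cubic form $C$.

\begin{definition}
A variety over $\kk$ is \emph{$\kk$-unirational} if some projective space dominates it by a rational map defined
over~$\kk$.
\end{definition}

We shall often use that a variety dominating a $\kk$-unirational variety $T$ is itself $\kk$-unirational if the
generic fiber is $\kk(T)$-unirational.

J.\,Harris, B.\,Mazur and R.\,Pandharipande \cite{HMP} proved that smooth hypersurfaces of large dimension are
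unirational over $\overline\kk$. Their proof needs a linear space on the hypersurface, and in Section 1.2 of
\cite{HMP} they raised the problem of finding a smooth $\kk$-unirational quartic without lines over $\kk$. Linear
spaces are also the starting point of the later results of J.\,Brandes \cite{Bra} and of R.\,Beheshti and E.\,Riedl
\cite{BR}. For a smooth quartic, a plane defined over $\kk$ is enough, by a theorem of A.\,Massarenti \cite{Mas}. The
problem of \cite{HMP} was solved by N.\,Zak \cite{Zak}. For each $n\ge 8$ he constructed smooth $\RR$-unirational
quartics in $\PP^n$ without real lines; they have a linear section which is a double three-dimensional sphere. For
geometrically rational real surfaces a complete answer has recently been obtained in \cite{CLOP}: a smooth such
surface is $\RR$-unirational exactly when it has a real point.

We show that the same criterion holds for all smooth quartics of dimension at least six. In particular, no special
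linear section is needed anywhere in the range of \cite{Zak}.

\begin{theorem}\label{thA}
Let $\kk$ be a real closed field, for instance $\RR$, and let $n\ge 7$. A smooth quartic hypersurface
$X\subset\PP^n$ over $\kk$ is $\kk$-unirational if and only if $X(\kk)\ne\varnothing$.
\end{theorem}

For example, for $n\ge 7$ the quartic $x_1^4+\dots+x_n^4=x_0^4$ and all real quartics close to it are
$\RR$-unirational and have no real lines. Our second result extends the existence theorem of \cite{Zak} to all
possible dimensions.

\begin{theorem}\label{thB}
For each $n\ge 4$ the quartic in $\PP^n$ with equation
$$
x_0^4+x_1^4+x_2^3x_3+x_3^3x_4+x_4^4+\dots+x_n^4=0
$$
is smooth, is $\QQ$-unirational, and contains no real line.
\end{theorem}

The range in Theorem \ref{thB} is optimal, because smooth quartic curves and surfaces have positive geometric genus.
We do not know whether Theorem \ref{thA} holds for $n=4,5,6$. For $n=4$ or $5$, applied to a quartic with
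algebraically independent coefficients, it would settle the open complex cases mentioned above.

To prove Theorem \ref{thA} we fix a point $x\in X$ and consider the conics having contact of order seven with $X$
at~$x$. Such a conic meets $X$ in one more point, so we want to parametrize these conics. Those with a given tangent
direction form an open part of an intersection of a quadric and a cubic. Section \ref{s2} contains the facts we need
about such intersections. The boundary of the family of conics is a family of pointed lines on a singular cubic, which
we study in Section \ref{s3}. In Section \ref{s4} we pass from the boundary to the whole family and obtain a
criterion of unirationality over any field of characteristic zero (Proposition \ref{crit}). Both theorems are proved
in Section \ref{s5}.

\section{Tangent Lines to an Intersection of a Quadric and a Cubic}\label{s2}

The construction in this section goes back to F.\,Enriques (see Example 10.1.3 in \cite{IP}). Versions of it over
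non-closed fields appear in \cite{CMM}, \cite{Zak} and \cite{Mas}. Since our quartic is arbitrary, we have to allow
singular points and cannot assume that the equations are general, so we give complete proofs. We begin with a standard
observation.

\begin{lemma}\label{gauss}
Let $Z\subset\PP^N$ be an integral complete intersection of positive dimension and of degrees $d_i\ge 2$. Suppose
that $Z$ has finitely many singular points and is not a cone. Then at a general point $p\in Z$ the differential of
the Gauss map is injective, and the scheme of lines on $Z$ through $p$ is empty or smooth of dimension
$N-1-\sum d_i$.
\end{lemma}

\begin{proof}
As $Z$ is not a cone, no line on $Z$ joins a general point $p$ to a singular point. So the lines $l$ on $Z$ through
$p$ lie in the smooth locus. They are free by \cite[II.3.10]{Kol}, and hence their scheme is smooth of dimension
$-K_Z\cdot l-2$.

The closure of a general fiber of the Gauss map is a linear space \cite[\S 2]{GH}. If it had positive dimension, the
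Gauss map would contract a line lying in the smooth locus. This is impossible, since on the smooth locus the map is
given by the maximal minors of the Jacobian matrix, which are forms of positive degree without common zeros. So the
Gauss map is generically finite.
\end{proof}

Let $Q$ be a quadratic form and $C$ a cubic form. We call a complete intersection $Z=\{Q=C=0\}\subset\PP^N$, $N\ge4$,
\emph{admissible} if $Q$ is nondegenerate and the scheme $Z$ has finitely many singular points, and none when $N=4$.
Such a $Z$ is integral and does not lie in a hyperplane. It is not a cone, for a cone on a smooth quadric lies in the
tangent hyperplane at its vertex. So Lemma \ref{gauss} applies to $Z$. The section of $Z$ by a general $\PP^4$ is an
admissible K3 surface, and therefore is not covered by rational curves.

For a smooth point $p\in Z$ put
$$
T_p=\{y : Q(p,y)=C(p,p,y)=0\}.
$$
The form $Q$ defines a quadric $\Theta_p\subset\PP(T_p/p)$. Its points are the lines $m=\langle p,y\rangle$ which lie
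on $\{Q=0\}$ and are tangent to $Z$ at $p$. We call such a line \emph{simple} if $C(p,y,y)\neq 0$. A simple line meets
$Z$ doubly at $p$ and at exactly one other point, denoted by $r(p,m)$.

Let $U\subset Z$ be the open set of smooth points $p$ such that $Q$ is nondegenerate on $T_p/p$. Let $Y(Z)$ be the
set of pairs $(p,m)$, where $p\in U$ and $m\in\Theta_p$ is simple. It is open in a bundle of smooth
$(N-4)$-dimensional quadrics over $U$.

\begin{prop}\label{simple}
If $Z$ is admissible, then $Y(Z)$ is not empty and the map $r\colon Y(Z)\to Z$ is dominant.
\end{prop}

\begin{proof}
We may assume that $\kk=\CC$. Let us first show that $U\ne\varnothing$. For a smooth point $p$ define a vector $\nu$
by $Q(\nu,\cdot)=C(p,p,\cdot)$. The vectors $p$ and $\nu$ are independent and orthogonal, and
$T_p=\langle p,\nu\rangle^\perp$. So $p\notin U$ if and only if $Q(\nu)=0$, and in that case $\nu\in T_p$. Suppose
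that $Q(\nu)$ vanishes identically on $Z$. Differentiating this identity gives $C(p,y,\nu)=0$ for all $y\in T_p$. We
also have $Q(y,\nu)=0$. Thus $\nu$ lies in the kernel of both second fundamental forms of $Z$, that is, in the kernel
of the differential of the Gauss map. This contradicts Lemma \ref{gauss}.

Next let $N=4$ and suppose that $Y(Z)$ is empty. On a small analytic open subset of $U$ choose a holomorphic field of
lines $m\in\Theta_p$, and lift any of its integral curves to a curve $\varphi(t)$ in $\CC^5$. Then
$$
Q(\varphi,\varphi')=C(\varphi,\varphi,\varphi')=Q(\varphi',\varphi')=C(\varphi,\varphi',\varphi')=0.
$$
The derivatives of the first three expressions show that $\varphi''\in T_\varphi$ and $Q(\varphi',\varphi'')=0$. An
isotropic line in the nondegenerate plane $T_\varphi/\varphi$ is its own orthogonal complement. Hence
$\varphi''\in\langle\varphi,\varphi'\rangle$, and the integral curve is part of a line. So the K3 surface $Z$ is
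covered by lines, which is absurd. Thus simple lines exist at some, and hence at a general, point of $Z$. For $N>4$
we apply this to a general section of $Z$ by $\PP^4$, whose simple lines are simple for $Z$ too.

Finally, take $(p,m)\in Y(Z)$ and put $y=r(p,m)$. The projection to $Z$ maps the fiber $r^{-1}(y)$ injectively to the
set of $p'\in Z$ with $Q(p',y)=C(p',p',y)=0$. The differentials of these two equations at $p$ are the linear forms
$Q(\cdot,y)$ and $2C(p,\cdot,y)$ on $T_p$. The first is nonzero because $p\in U$, and it vanishes at $y$. The second
does not vanish at $y$ because $m$ is simple. So they are independent, and the fiber has dimension at most $N-4$ at
$(p,m)$. Since $Y(Z)$ has pure dimension $(N-2)+(N-4)$, the map $r$ is dominant.
\end{proof}

\begin{prop}\label{enriques}
Let $Z\subset\PP^N$, $N\ge 5$, be admissible. If the quadric $\{Q=0\}$ contains a plane defined over $\kk$ and
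$Z(\kk)$ is Zariski dense, then $Z$ is $\kk$-unirational. In particular, $Z$ is always $\overline\kk$-unirational.
\end{prop}

\begin{proof}
Choose a dense open subset $U'\subset U$, defined over $\kk$, at whose points there is a simple line and the
conclusions of Lemma \ref{gauss} hold. For $p\in U'$ the quadric $\Theta_p$ is irreducible, so simple lines are dense
in it.

Put $R_p=Z\cap\PP(T_p)$. A point of $R_p$ other than $p$ either has the form $r(p,m)$ or lies on a line on $Z$
through $p$. These lines sweep out a set of dimension at most $N-5$, while each component of $R_p$ has dimension at
least $N-4$. Hence $R_p$ is the closure of the set of points $r(p,m)$, and it is irreducible of dimension $N-4$. It
contains $p$, and its projection from $p$ is dense in $\Theta_p$, so it spans $\PP(T_p)$.

For an irreducible closed subvariety $S\subset Z$ meeting $U'$, let $S^+\supset S$ be the closure of the union of the
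$R_p$ with $p\in S\cap U'$. It is dominated by the quadric bundle over $S\cap U'$ with fibers $\Theta_p$. Suppose
that $S$ is $\kk$-unirational, and let $p$ be its generic point. The form $Q$ has Witt index at least three, so over
$\kk(S)$ the space $p^\perp/p$ contains a totally isotropic subspace of dimension two. This subspace meets the
hyperplane $T_p/p$ nontrivially. Hence the smooth quadric $\Theta_p$ is $\kk(S)$-rational, and $S^+$ is
$\kk$-unirational.

\begin{lemma}\label{sweep}
If $\dim S\ge 2$, then $S^+=Z$.
\end{lemma}

\begin{proof}
Consider
$$
I=\{(p,y)\in S\times Z: Q(p,y)=C(p,p,y)=0\}.
$$
For each $y$ the two equations have a solution $p\in S$. So some component $I'$ of $I$ maps onto $Z$. We have
$\dim I'\ge\dim S+N-4$. If $I'$ dominates $S$, we are done.

Otherwise all components of the fibers of $I'$ over its image $S'\subset S$ have dimension at least $N-3$. The
variety $S'$ is not a point, because $Z$ does not lie in a hyperplane. So a general $p\in S'$ is a smooth point of
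$Z$. The fiber over $p$ lies in $\{Q=0\}\cap\PP(T_p)$. This is a quadric of dimension $N-3$, since a smooth quadric
in $\PP^N$ contains no $\PP^{N-2}$. Thus a general point of $Z$ lies on a divisor of degree at most two. A general
section of $Z$ by $\PP^4$ is then covered by lines and conics, a contradiction.
\end{proof}

Now take $p\in U'(\kk)$ and put $S_1=\{p\}^+=R_p$ and $S_2=S_1^+$. If $S_2$ were a curve, then $R_{p'}=S_2$ for all
$p'\in S_1\cap U'$. Taking spans, we would find that the Gauss map is constant on $S_1\cap U'$, contrary to the choice
of $U'$. So $\dim S_2\ge 2$, and $Z=S_2^+$ is $\kk$-unirational.
\end{proof}

\section{Lines on a Cubic with a Double Point}\label{s3}

Let $n\ge 7$. Let $q$ and $c$ be a quadratic and a cubic form over $\kk$ in $u=(u_1,\dots,u_{n-1})$ such that
$V=\{q=c=0\}\subset\PP^{n-2}$ is admissible. Consider the integral cubic hypersurface
$$
G=\{g=0\}\subset\PP^{n-1},\qquad g(s,u)=s\,q(u)+c(u).
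$$
It has a double point $o=(1:0)$. At any other singular point $(s:u)$ we have $q(u)=0$ and $s\,dq+dc=0$. Then $u$ is a
singular point of $V$, and $s$ is determined by $u$. So $G$ has finitely many singular points. It is not a cone,
since the only singular point of a cubic cone with isolated singularities is a triple point.

For a vector $v$ with $v_1=1$ and $q(v)\ne0$ put $\hat v=(-c(v)/q(v),v)$. The map $v\mapsto\hat v$ identifies an open
subset of $\Aff^{n-2}$ with an open subset of the smooth locus of $G$. A line through $\hat v$ is spanned by $\hat v$
and a vector $(\sigma,w)$, unique up to a factor, with $w\in v^\perp=\{w:q(v,w)=0\}$. It is tangent to $G$ if and only
if $\sigma=-3c(v,v,w)/q(v)$. For this value of $\sigma$,
\begin{equation}\label{expand}
g\bigl(a\hat v+(\sigma,w)\bigr)=a\,Q_v(w)+C_v(w),
\end{equation}
where
\begin{equation}\label{QC}
Q_v(w)=3c(v,w,w)-\frac{c(v)}{q(v)}\,q(w),\qquad C_v(w)=c(w)-\frac{3c(v,v,w)}{q(v)}\,q(w).
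\end{equation}
Thus $Q_v$ is the second fundamental form of $G$ at $\hat v$, and
$$
S_v=\{Q_v=C_v=0\}\subset\PP(v^\perp)=\PP^{n-3}
$$
is the scheme of lines on $G$ through $\hat v$. By Lemma \ref{gauss} there is a dense open set $B\subset\Aff^{n-2}$,
defined over $\kk$, such that for $v\in B$ the form $Q_v$ is nondegenerate and $S_v$ is smooth of dimension
$n-5\ge2$. In particular, $S_v$ is admissible. Put
$$
\cS=\{(v,\lambda): v\in B,\ \lambda\in S_v\},\qquad \cT=\{(v,\lambda,m): v\in B,\ (\lambda,m)\in Y(S_v)\}.
$$
The variety $\cS$ is smooth and irreducible of dimension $2n-7$. The projection $\cT\to\cS$ is smooth of relative
dimension $n-7$. By Proposition \ref{simple}, $\cT$ is not empty, and the maps $Y(S_v)\to S_v$ define a dominant map
$r\colon\cT\to\cS$.

\begin{prop}\label{boundary}
If $V$ is unirational over an extension $\kk'$ of $\kk$ of degree at most two, then $\cT$ is irreducible and
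$\kk$-unirational.
\end{prop}

\begin{proof}
Let $F$ be the closure of the image of $\cS$ in the Grassmannian of lines in $\PP^{n-1}$. The nonempty fibers of
$\cS\to F$ are open subsets of lines, so $F$ is irreducible of dimension $2n-8$. The following description of $F$ is
classical (cf. \cite{CG} for threefolds).

\begin{lemma}\label{sym}
The variety $F$ is birational over $\kk$ to $\Sym^2V$.
\end{lemma}

\begin{proof}
A line $\lambda\in S_v$ does not pass through $o$, because $q(v)\ne0$. Its projection from $o$ is a line in
$\PP^{n-2}$ on which $q\not\equiv 0$ and $c=-sq$ for a linear form $s$. The zeros of $q$ on this line form a subscheme
of $V$ of length two. This subscheme determines the projected line and the form $s$, so it determines $\lambda$. Since
$V$ has dimension $n-4$ and finitely many singular points, its nonreduced subschemes of length two form a family of
dimension $2n-9<\dim F$. We therefore obtain a generically injective rational map $F\dashrightarrow\Sym^2V$ between
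irreducible varieties of the same dimension.
\end{proof}

If $\kk'\ne\kk$, the Weil restriction of $V_{\kk'}$ to $\kk$ is $\kk$-unirational and dominates $\Sym^2V$. If
$\kk'=\kk$, the same is true of $V\times V$. Hence $F$ is $\kk$-unirational.

We now use the planes tangent to $G$ along a line, as in C.\,Voisin's construction of a self-map of the variety of
lines on a cubic fourfold \cite{Voi}. A plane $\Pi=\langle\lambda,y\rangle$ is tangent to $G$ along $\lambda$ if
$g(p,p,y)=0$ for all $p\in\lambda$. These are three linear conditions on $y$. They are independent for
$\lambda\in S_v$, because $G$ is smooth at $\hat v$ and $S_v$ is smooth of codimension two at $\lambda$. Over the open
subset of $F$ where they are independent, the pairs $(\lambda,\Pi)$ form the projectivization $\cP$ of a vector bundle
of rank $n-5$. So $\cP$ is irreducible and $\kk$-unirational, of dimension $3n-14$.

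Let $(v,\lambda,m)\in\cT$. Write $\lambda=[w]$ and $m=\langle w,y\rangle$ with $w,y\in v^\perp$. The tangent lines at
$\hat v$ parametrized by $m$ sweep out a plane $\Pi\supset\lambda$. As $Q_v$ vanishes on $m$ and $C_v(w,w,y)=0$,
formula \eqref{expand} shows that in suitable coordinates $(a:\beta:\eta)$ on $\Pi$, with $\hat v=(1:0:0)$,
$$
g|_\Pi=C_v(\beta w+\eta y)=\eta^2\bigl(3C_v(w,y,y)\,\beta+C_v(y)\,\eta\bigr).
$$
Here $C_v(w,y,y)\ne0$, since $m$ is simple. Thus $G\cap\Pi=2\lambda+\lambda'$, where $\lambda'$ is a line meeting
$\lambda$ exactly at $\hat v$. So $(\lambda,\Pi)\in\cP$, and this pair determines $v$ and $m$. We have constructed an
injective morphism $\cT\to\cP$. Since $\cT$ has pure dimension $3n-14$, it is irreducible and birational to $\cP$.
\end{proof}

\section{$\kk$-Unirational Families of Osculating Conics}\label{s4}

Let $X=\{f=0\}\subset\PP^n$ be a smooth quartic and let $x\in X$. Over the field of definition of $x$ there are
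coordinates $(x_0:z:u)$, with $u=(u_1,\dots,u_{n-1})$, in which $x=(1:0:0)$ and
\begin{equation}\label{normal}
f=x_0^3z+x_0^2\,q(u)+x_0\,f_3(z,u)+f_4(z,u).
\end{equation}
Indeed, we take $z=0$ for the tangent hyperplane, and remove $z$ from the coefficient of $x_0^2$ by adding a linear
form in $(z,u)$ to $x_0$. Put $c(u)=f_3(0,u)$. Then
$$
V_x=\{q=c=0\}\subset\PP^{n-2}
$$
is the scheme of lines having contact of order at least four with $X$ at $x$.

\begin{prop}\label{crit}
Let $X\subset\PP^n$, $n\ge7$, be a smooth quartic over $\kk$. There is a dense open subset $X^\circ\subset X$ with
the following properties. For all $x\in X^\circ$ the scheme $V_x$ is admissible. If for some $x\in X^\circ(\kk)$ the
variety $V_x$ is unirational over an extension of $\kk$ of degree at most two, then $X$ is $\kk$-unirational.
\end{prop}

\begin{proof}
We take for $X^\circ$ a dense open set on which the following lemma holds.

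\begin{lemma}\label{general}
For a general point $x\in X$ the scheme $V_x$ is admissible, and over $\overline\kk$ there is a morphism
$\gamma_0\colon\PP^1\to X$ of degree two such that $\gamma_0(0)=x$ and $\gamma_0^*T_X$ is ample.
\end{lemma}

\begin{proof}
Apply Lemma \ref{gauss} to $X$. The second fundamental form $q$ is nondegenerate. The scheme of lines through $x$,
which is cut out on $V_x$ by $f_4(0,u)=0$, is smooth of codimension three in $\PP^{n-2}$. So the closed subset of
$V_x$ where $dq$ and $dc$ are dependent misses a hypersurface, and hence is finite. Thus $V_x$ is admissible.

Let $y\in X$ be a second general point. Since $n\ge7$, the seven equations
\begin{gather*}
f(p)=0,\qquad f(x,x,x,p)=f(x,x,p,p)=f(x,p,p,p)=0,\\
f(y,y,y,p)=f(y,y,p,p)=f(y,p,p,p)=0
\end{gather*}
have a solution $p\in\PP^n$. The line $\langle x,y\rangle$ does not lie on $X$, so $p\neq x,y$, and $x$ and $y$ are
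joined by a chain of two lines on $X$. Both lines are free, so the chain can be smoothed in $X$ \cite[II.7.6]{Kol}.
Hence the evaluation map $\gamma\mapsto(\gamma(0),\gamma(\infty))$ from the space of morphisms of degree two to
$X\times X$ is dominant. For a general member $\gamma$ of a dominating component the bundle $\gamma^*T_X$ is ample
\cite[II.3.10]{Kol}, and $\gamma(0)$ is a general point of $X$.
\end{proof}

Fix $x\in X^\circ(\kk)$ as in the proposition, and apply Section \ref{s3} to $q$ and $c$. (The cubic $G$ is then the
section of the first polar of $x$ by the tangent hyperplane.) For $v\in B$ consider the parametrized conics
\begin{equation}\label{conic}
\gamma(t)=(1+bt^2,\ \zeta t^2,\ tv+t^2w),
\end{equation}
where $b$ and $\zeta$ are scalars and $w$ is a vector with $n-1$ coordinates. Write $f(\gamma(t))=\sum e_jt^j$, and
put $\tv=(0,v)$ and $\tw=(\zeta,w)$. From \eqref{normal} we get $e_0=e_1=0$ and
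\begin{align*}
e_2&=\zeta+q(v),\\
e_3&=2q(v,w)+c(v),\\
e_4&=3b\zeta+2bq(v)+q(w)+3f_3(\tv,\tv,\tw)+f_4(\tv),\\
e_5&=4bq(v,w)+bc(v)+3f_3(\tv,\tw,\tw)+4f_4(\tv,\tv,\tv,\tw),\\
e_6&=3b^2\zeta+b^2q(v)+2bq(w)+3bf_3(\tv,\tv,\tw)+f_3(\tw)+6f_4(\tv,\tv,\tw,\tw).
\end{align*}
The equations $e_2=e_3=e_4=0$ say that $\zeta=-q(v)$, that $w$ lies in the affine hyperplane
$A_v=\{w: 2q(v,w)=-c(v)\}$, and that
$$
b=\frac{q(w)+3f_3(\tv,\tv,\tw)+f_4(\tv)}{q(v)}.
$$
After these substitutions the terms of degree four in $w$ cancel in $e_6$, and on $A_v$ we have
\begin{align*}
e_5&=3f_3(\tv,\tw,\tw)-b\,c(v)+4f_4(\tv,\tv,\tv,\tw),\\
e_6&=f_3(\tw)-b\bigl(3f_3(\tv,\tv,\tw)+2f_4(\tv)\bigr)+6f_4(\tv,\tv,\tw,\tw).
\end{align*}
These are polynomials in $w$ of degrees two and three. \emph{Their leading forms are the forms $Q_v$ and $C_v$ of}
\eqref{QC}.

Let $W_v$ be defined by the homogenizations of $e_5$ and $e_6$ in the projective closure $\PP^{n-2}$ of $A_v$. The
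hyperplane at infinity is $\PP(v^\perp)$, and it cuts out on $W_v$ the scheme $S_v$, which is smooth and irreducible
of dimension $n-5$. So $W_v$ is smooth of dimension $n-4$ along $S_v$. Each component of $W_v$ has dimension at least
$n-4$ and therefore contains $S_v$. Hence $W_v$ is irreducible. The $W_v$ with $v\in B$ thus form an irreducible
variety $\cW$, projective over $B$, which contains $\cS$ as a divisor. The points of $\cW\setminus\cS$ are the conics
\eqref{conic} for which $f(\gamma(t))$ is divisible by $t^7$.

\begin{lemma}\label{W}
The variety $\cW$ is $\kk$-unirational.
\end{lemma}

\begin{proof}
By Proposition \ref{boundary} the variety $\cT$ is $\kk$-unirational. Let $(v,\lambda,m)$ be its generic point and
$K=\kk(\cT)$. Consider the lines which are tangent to $W_v$ at $\lambda$ and lie on the quadric defined by $e_5$. They
form a quadric $\Theta'\subset\PP^{n-5}$ over $K$. The lines at infinity form a hyperplane in this $\PP^{n-5}$. It
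cuts out on $\Theta'$ the smooth $(n-7)$-dimensional quadric $\Theta_\lambda$ attached to $S_v$. Therefore $m$ is a
smooth $K$-point of $\Theta'$.

Let $\Theta''$ be the component of $\Theta'$ through $m$. It is defined over $K$, and it is either a hyperplane or an
irreducible quadric with a smooth $K$-point. So it is $K$-rational. It has dimension $n-6$, so its general line is not
at infinity.

The line $m$ meets the cubic defined by $e_6$ with multiplicity exactly two at $\lambda$. The same holds for the lines
in an open neighborhood of $m$ in $\Theta''$. Taking the third point of intersection gives a morphism from this
neighborhood to $W_v$, which sends $m$ to $r(\lambda,m)$. Spreading out over $\cT$, we obtain a morphism from an
irreducible $\kk$-unirational variety to $\cW$.

The closure of its image contains $\cS$, because $r\colon\cT\to\cS$ is dominant. It is not contained in $\cS$, because
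a general line of $\Theta''$ meets the hyperplane at infinity only at $\lambda$. An irreducible closed subset of $\cW$
which strictly contains the divisor $\cS$ is all of $\cW$.
\end{proof}

For a conic $\gamma\in\cW\setminus\cS$ we have $f(\gamma(t))=t^7(e_7+e_8t)$. If we write
$\gamma(t)=x+t\mathbf v+t^2\mathbf w$, then $f$ vanishes on the vector
$$
\psi(\gamma)=e_8^2\,x-e_7e_8\,\mathbf v+e_7^2\,\mathbf w .
$$
On the open set where this vector is nonzero, it defines a morphism $\psi$ to $X$ over $\kk$, which sends a conic to
its residual point of intersection with $X$.

\begin{lemma}\label{dom}
The image of $\psi$ is dense in $X$.
\end{lemma}

\begin{proof}
We work over $\overline\kk$. Let $M$ be the affine space of all polynomials $\gamma(t)=x+t\mathbf v+t^2\mathbf w$,
with no normalization. The coefficients of $f(\gamma(t))$ define a map $\Phi=(e_1,\dots,e_8)\colon M\to\Aff^8$. The
morphism $\gamma_0$ of Lemma \ref{general} is a point of $\Phi^{-1}(0)$. On $\PP^1$ we have exact sequences
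$$
0\to\cE\to\cO(2)^{n+1}\xrightarrow{\ df\ }\cO(8)\to0,\qquad 0\to\cO\to\cE\to\gamma_0^*T_X\to0 .
$$
Twist them by the ideal sheaf $\cO(-1)$ of the point $0$. The map that $df$ then induces on global sections is the
differential of $\Phi$ at $\gamma_0$. The second sequence gives $H^1(\cE(-1))=0$. So $\Phi$ is smooth at $\gamma_0$,
and the tangent space to $\Phi^{-1}(0)$ there is $H^0(\gamma_0^*T_X(-1))$. The bundle $\gamma_0^*T_X(-1)$ is globally
generated. Hence the two maps
\begin{equation}\label{two}
\gamma\mapsto\gamma'(0)\in T_xX,\qquad \gamma\mapsto\gamma(\infty)=[\mathbf w]\in X
\end{equation}
are each dominant on the component $M_0$ of $\Phi^{-1}(0)$ through $\gamma_0$.

Let $M_1$ be the component of $\{e_1=\dots=e_6=e_8=0\}$ through $\gamma_0$. As $\Phi$ is smooth at $\gamma_0$, this
component is unique, it contains $M_0$, and $e_7$ does not vanish identically on it. The maps \eqref{two} are defined
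on $M_1$ near $\gamma_0$, and they are still dominant. So for a general $\gamma\in M_1$ the tangent direction at $x$
belongs to $B$, and $f(\gamma(t))=e_7t^7$ with $e_7\ne0$.

For suitable $\kappa$ and $\mu\ne0$ the reparametrized conic
$(1+\kappa t)^2\,\gamma\bigl(\mu t/(1+\kappa t)\bigr)$ has the form \eqref{conic} with $v\in B$. It is a point of
$\cW\setminus\cS$, and its residual point is $\gamma(\infty)$. These points are dense in~$X$.
\end{proof}

By Lemmas \ref{W} and \ref{dom}, the quartic $X$ is dominated over $\kk$ by a $\kk$-unirational variety. This proves
Proposition \ref{crit}.
\end{proof}

\begin{remark}
For $n=6$ the argument breaks down. The variety $V_x$ is then in general a K3 surface, so $\Sym^2V_x$ is not
unirational.
\end{remark}

\section{Real Quartics and Examples in All Dimensions}\label{s5}

\begin{proof}[Proof of Theorem \ref{thA}]
A $\kk$-unirational variety has $\kk$-points. Conversely, suppose that $X(\kk)\ne\varnothing$. Since $X$ is smooth and
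$\kk$ is real closed, $X(\kk)$ is Zariski dense by the implicit function theorem. Choose $x\in X^\circ(\kk)$. The
quadratic extension $\kk(\sqrt{-1})$ is algebraically closed, so the admissible variety $V_x\subset\PP^{n-2}$ is
unirational over it by Proposition \ref{enriques}. Now apply Proposition \ref{crit}.
\end{proof}

For Theorem \ref{thB} we use B.\,Segre's method of inflectional tangents along a rational surface (see \cite{Seg},
\cite{IM}, \cite{Mar}). The threefold below is a close variant of Segre's quartic, which itself contains real lines.
In Segre's example the rational surface has two rational fields of asymptotic directions. Our surface is convex over
$\RR$, and we find rational inflectional tangents transversal to it.

\begin{prop}\label{three}
For every nonzero $\mu\in\kk$ the quartic $H_\mu\subset\PP^4$ given by
$$
h=x_0^4+x_1^4+x_2^3x_3+x_3^3x_4+\mu x_4^4=0
$$
is smooth and $\kk$-unirational.
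\end{prop}

\begin{proof}
The partial derivatives $4x_0^3$, $4x_1^3$, $3x_2^2x_3$, $x_2^3+3x_3^2x_4$ and $x_3^3+4\mu x_4^3$ have no common zero
in $\PP^4$, so $H_\mu$ is smooth. The surface $S=H_\mu\cap\{x_4=0\}$ is irreducible. A dense open subset of it
consists of the points
$$
p=(a,b,1,-d,0),\qquad d=a^4+b^4,\quad abd\ne0 .
$$
Each line through $p$ is spanned by $p$ and the vector
$$
\xi=\Bigl(\frac{\alpha a^2-\beta b^2}{a},\ \frac{\beta a^2+\alpha b^2}{b},\ 0,\ -d\eta,\ \frac{\theta}{d^2}\Bigr)
$$
for a unique point $(\alpha:\beta:\eta:\theta)\in\PP^3$. Expanding, we find
$$
h(p+t\xi)\equiv d\,(4\alpha-\eta-\theta)\,t+3d\,(2\alpha^2+2\beta^2-\eta\theta)\,t^2\pmod{t^3}.
$$
So the lines having contact of order at least three with $H_\mu$ at $p$ are parametrized by the conic
$$
D=\{\eta+\theta=4\alpha,\ \ \eta\theta=2\alpha^2+2\beta^2\}\subset\PP^3 ,
$$
which does not depend on $p$. This conic is smooth and contains the point $(1:1:2:2)$. Hence $S\times D$ is
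$\kk$-rational. On the open subset of $S\times D$ where the line does not lie on $H_\mu$, its fourth point of
intersection defines a morphism to $H_\mu$. It remains to show that the image is dense.

As in Lemma \ref{sweep}, the set
$$
\{(p,y)\in S\times H_\mu : h(p,p,p,y)=h(p,p,y,y)=0\}
$$
has a component $I'$ which maps onto $H_\mu$. Suppose that $I'$ does not dominate $S$. As $H_\mu$ does not lie in a
hyperplane, the image of $I'$ in $S$ is a curve $\Gamma$, and the fibers over $\Gamma$ are surfaces. By the Lefschetz
theorem $H_\mu$ contains no surface of degree one or two. So for all $p\in\Gamma$ the form $h(p,p,y,y)$ vanishes on
the whole tangent hyperplane at $p$. The Gauss map then contracts $\Gamma$, which is impossible for a smooth quartic.

Thus $I'$ dominates $S$. A general point $y\in H_\mu$ therefore lies on a line of our family, and $y\notin S$. By
Lemma \ref{gauss} no line on $H_\mu$ passes through $y$. So $y$ is the fourth point of intersection of that line with
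$H_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $X$ be the quartic in the statement. It is smooth, by the computation of partial derivatives above. On the
hyperplane $x_2=x_3$ its equation becomes
$$
x_0^4+x_1^4+(x_3^4+x_3^3x_4+x_4^4)+\sum_{i=5}^n x_i^4=0 .
$$
The left side is positive definite, since $|x_3^3x_4|\le\frac34x_3^4+\frac14x_4^4$. Every real line has a real point
on this hyperplane, so $X$ contains no real line.

Put $t_i=x_i/x_4$ for $5\le i\le n$, and let $K=\QQ(t_5,\dots,t_n)$. The function field of $X$ is that of the
threefold $H_\mu$ over $K$ with $\mu=1+\sum t_i^4$. (For $n=4$ we have $K=\QQ$ and $\mu=1$.) By Proposition
\ref{three} it is contained in a purely transcendental extension of $K$. So $X$ is $\QQ$-unirational.
\end{proof}

\begin{remark}
Propositions \ref{enriques} and \ref{crit} apply to other fields as well. Here are two cases.

\emph{If $\kk$ is the function field of a real curve and $n\ge 8$, then a smooth quartic in $\PP^n$ with a Zariski
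dense set of $\kk$-points is $\kk$-unirational.} Take $x\in X^\circ(\kk)$ and $\kk'=\kk(\sqrt{-1})$. The form $q$ has
rank at least seven, so by Tsen's theorem its Witt index over $\kk'$ is at least three. The variety $V_x$ is
geometrically unirational, so $V_x(\kk')$ is dense by \cite{GHS} and \cite[IV.6.10]{Kol}. Hence $V_x$ is
$\kk'$-unirational.

\emph{If $\kk$ is a $p$-adic field and $n\ge21$, then a smooth quartic in $\PP^n$ with a $\kk$-point is
$\kk$-unirational.} Over such a field one smooth rational point makes the rational points Zariski dense, so we may
take $x\in X^\circ(\kk)$. A nondegenerate subform of $q$ of rank twenty becomes hyperbolic over some quadratic
extension $\kk'$. So $\{q=0\}$ contains a $\PP^9$ defined over $\kk'$. Moving it by a general element of
$\mathrm{SO}(q)(\kk')$, we may assume that it misses the singular points of $V_x$. A cubic form in ten variables over
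$\kk'$ has a nontrivial zero \cite{Lew}. Hence $V_x$ has a smooth $\kk'$-point, and it is $\kk'$-unirational.
\end{remark}

\end{document}
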